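\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the sharp waiting time criteria]{A short proof of the sharp waiting time criteria for the thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K25, 35K65, 35R35, 76A20}
\keywords{thin-film equation, free boundary, waiting time, monotonicity formula}

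\begin{abstract}
De Nitti and Fischer characterized the waiting time phenomenon for the thin-film equation by the growth of the initial mass near the free boundary. We give a short proof of both halves of their result, for the same exponents and the same classes of solutions. Both halves rest on one estimate: a bound on the mass in a ball limits the speed at which mass moves inside that ball. The lower bound on waiting times follows by an induction involving only the mass. The upper bound follows from the same induction and a monotonicity formula of Fischer's type, which we prove for all $2<n<3$ by completing one square.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The thin-film equation}

The height $u\ge0$ of a viscous film spreading under surface tension is modelled by
\begin{equation}\label{tfe}
\partial_tu=-\nabla\cdot(u^n\nabla\Delta u).
\end{equation}
The exponent $n$ encodes the slip at the substrate. One speaks of strong slippage for $1<n<2$ and of weak slippage for $2\le n<3$. We consider solutions with zero contact angle, as constructed in \cite{BDGG,GruenCauchy}. Their support moves with finite speed. If the initial data $u_0$ are flat enough at a point $x_0$ of the free boundary, the support does not advance there until a positive \emph{waiting time} has elapsed.

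The critical growth of $u_0$ is $|x-x_0|^{4/n}$. Sufficient conditions for a waiting time, in terms of the local entropy or energy of $u_0$, were found by Dal Passo, Giacomelli and Gr\"un \cite{DGG,GruenWT,GG}. Fischer \cite{F1,F2} obtained necessary conditions, in terms of averages of $u_0^p$ with $p<1$, by discovering monotonicity formulas for weighted entropies. De Nitti and Fischer \cite{DF} closed the gap by showing that the right quantity is the local mass, as it is for the porous medium equation \cite{Alikakos,CS}. Recent work on related equations \cite{ST,Utley} uses entropy or energy conditions, and we know of no other proof of the mass criterion.

\subsection{Informal summary of the results}

Let $d=1$ and $2<n<3$, and let $x_0$ be an endpoint of the initial support. By \cite{DF}, the waiting time at $x_0$ is comparable to $K^{-n}$, where
\begin{equation}\label{K}
K:=\sup_{r>0}\,r^{-4/n}\fint_{B_r(x_0)}u_0\dd x.
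\end{equation}
The lower bound holds more generally for $d\le3$ and $1<n<3$. These are the results that we reprove. The argument differs from that of \cite{DF} in three ways.
\begin{itemize}
\item For the lower bound, \cite{DF} runs a coupled iteration for the mass and a time-weighted energy or entropy. We eliminate the second quantity on a single ball, before iterating. No time weights are needed, and neither is finite speed of propagation.
\item For the upper bound, \cite{DF} distinguishes whether the mass stays near $x_0$ or escapes, and treats escape with a weighted interpolation lemma. We choose a scale at which the mass cannot escape.
\item The monotonicity formula is quoted in \cite{DF} from \cite{F1,F2}, with different exponents below and above $n=32/11$. We find that the entropy $u^{1-n/3}$ works for all $2<n<3$, and we prove the formula directly.
\end{itemize}
Apart from textbook facts, the only result we quote is the local entropy inequality \eqref{entropy} of \cite{BDGG}. It is used only for $n<2$.

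\medskip
\noindent\textbf{Notation.} We write $B_r=B_r(0)$, $Q=\R^d\times(0,T)$ and $\nu=d+4/n$. Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $d$ and $n$ unless we say otherwise. Spatial integrals of expressions involving derivatives of $u$ are taken over $\{u>0\}$.

\section{Main Results}

\begin{definition}
The \emph{waiting time} $T^*$ of $u$ at $x_0$ is the essential infimum of the set of times $t$ for which
\begin{itemize}
\item $x_0\in\supp u(t)$, in the case $x_0\notin\supp u_0$;
\item $x_0$ is an interior point of $\supp u(t)$, in the case $x_0\in\partial\supp u_0$.
\end{itemize}
If this set is null, then $T^*=\infty$.
\end{definition}

Throughout, $u_0\in H^1(\R^d)$ is nonnegative and compactly supported. A \emph{solution} on $[0,T)$ means the following.
\begin{itemize}
\item For $2\le n<3$: any energy-dissipating weak solution (Definition~\ref{def:energy}).
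\item For $1<n<2$: a weak solution (Definition~\ref{def:weak}) obtained by the approximation scheme of \cite{BDGG}.
\end{itemize}

\begin{theorem}[\cite{DF}]\label{thm:suf}
Let $d\in\{1,2,3\}$ and $1<n<3$, and let $u$ be a solution. Suppose that either $x_0\notin\supp u_0$, or $x_0\in\partial\supp u_0$ is the tip of a finite open cone of opening angle $\lambda>0$ disjoint from $\supp u_0$ (an interval, if $d=1$). If
\[
\fint_{B_r(x_0)}u_0\dd x\le\kappa r^{4/n}\qquad\text{for all }r>0,
\]
then $T^*\ge c\kappa^{-n}$, where $c>0$ depends only on $d$, $n$ and, in the second case, $\lambda$.
\end{theorem}

\begin{theorem}[\cite{DF}]\label{thm:nec}
Let $d=1$ and $2<n<3$, let $u$ be a solution on $[0,T)$, and let $x_0\notin\supp u_0$ or $x_0\in\partial\supp u_0$. With $K$ as in \eqref{K},
\[
\min\{T^*,T\}\le C(n)K^{-n}.
\]
In particular, $T^*=0$ if $\limsup_{r\to0}r^{-4/n}\fint_{B_r(x_0)}u_0\dd x=\infty$.
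\end{theorem}

The minimum with $T$ only accounts for solutions that are given on too short a time interval. We now recall the solution concepts of \cite{DF}. If $T=\infty$, the conditions are needed only on bounded time intervals.

\begin{definition}\label{def:energy}
Let $2\le n<3$. A nonnegative $u\in L^\infty(0,T;H^1\cap L^1(\R^d))$ is an \emph{energy-dissipating weak solution} if:
\begin{itemize}
\item[(a)] $\nabla u^{(n+2)/6}\in L^6(Q)$, and $u^{(n-2)/2}\nabla u\otimes D^2u$ and $\chi_{\{u>0\}}u^{n/2}\nabla\Delta u$ lie in $L^2(Q)$;
\item[(b)] $D^2u^{(1+n+\alpha)/2}\in L^2(Q)$ and $\nabla u^{(1+n+\alpha)/4}\in L^4(Q)$ whenever $\alpha\ne0$ and $\max\{-1,\frac12-n\}<\alpha<2-n$;
\item[(c)] $u\in H^1_{loc}([0,T);(W^{1,p}(\R^d))')$ for $p>4d/(2d+n(2-d))$;
\item[(d)] $\int_0^T\langle\partial_tu,\psi\rangle\dd t=\iint_Q J\cdot\nabla\psi$ for $\psi\in L^2(0,T;W^{1,\infty}(\R^d))$, where $J:=\chi_{\{u>0\}}u^n\nabla\Delta u$;
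\item[(e)] $u(t)\to u_0$ in $L^1(\R^d)$ as $t\to0$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:weak}
Let $1<n<2$. A nonnegative $u\in L^\infty(0,T;H^1\cap L^1(\R^d))$ is a \emph{weak solution} if (b), (c) and (e) hold and, for $\psi\in L^\infty(0,T;C^3_c(\R^d))$,
\begin{multline}\label{weak}
\int_0^T\langle\partial_tu,\psi\rangle\dd t=\iint_Q\Big(u^n\nabla u\cdot\nabla\Delta\psi+nu^{n-1}\nabla u\cdot D^2\psi\nabla u\\
+\tfrac n2u^{n-1}|\nabla u|^2\Delta\psi+\tfrac{n(n-1)}2u^{n-2}|\nabla u|^2\nabla u\cdot\nabla\psi\Big).
\end{multline}
\end{definition}

In both cases we use the representative in $C([0,T);L^1_{loc})$, which exists by (c) and the $H^1$ bound.

The approximation scheme enters only through the local entropy inequality \cite[Theorem 3.1]{BDGG} (for $d=1$ see also \cite{BernisFSP}). For $\alpha$ as in (b), $0\le\zeta\in C_c^\infty(\R^d)$ and a.e.\ $t$, it gives
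\begin{multline}\label{entropy}
\frac1{\alpha(1+\alpha)}\int\zeta^4\big(u(t)^{1+\alpha}-u_0^{1+\alpha}\big)+c\int_0^t\!\!\int\zeta^4\big|\nabla u^{\frac{1+n+\alpha}4}\big|^4\\
\le C\int_0^t\!\!\int u^{1+n+\alpha}\big(|\nabla\zeta|^4+\zeta^2|D^2\zeta|^2\big),
\end{multline}
with constants depending only on $d$, $n$ and $\alpha$.

\section{Strategies for the proofs of the main results}

Both definitions, and inequality \eqref{entropy}, are invariant under the rescaling
\[
u_{A,r,y}(x,t):=A^{-1}r^{-4/n}\,u(y+rx,A^{-n}t),\qquad A,r>0,\ y\in\R^d.
\]
The mass transforms according to
\begin{equation}\label{scaling}
\int_{B_\rho}u_{A,r,y}(t)=A^{-1}r^{-\nu}\int_{B_{\rho r}(y)}u(A^{-n}t).
\end{equation}
We deduce both theorems from the following statement, proved in Section~\ref{sec:suf}.

\begin{proposition}\label{prop}
Let $d\le3$, $1<n<3$ and $\delta:=2^{-2\nu-1}$. There is $\tau=\tau(d,n)\in(0,1]$ such that every solution with
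\begin{equation}\label{hyp}
\int_{B_\rho}u_0\le\delta\rho^\nu\qquad\text{for all }\rho\ge1
\end{equation}
satisfies
\[
\int_{B_1}u_0-\frac\delta2\le\int_{B_2}u(t)\le1\qquad\text{for }0\le t<\min\{\tau,T\}.
\]
\end{proposition}

\subsection{Strategy for the lower bounds on free boundary propagation}

As in \cite{F1,F2,DF}, a weighted entropy obeys a superlinear differential inequality as long as $u$ vanishes at $x_0$. The blow-up argument of Chipot and Sideris \cite{CS} then limits how long this can last. The obstacle is that the initial entropy is small when the mass is concentrated. We pass to a scale at which \eqref{hyp} holds with equality for $\rho=1$. By Proposition~\ref{prop}, a fixed amount of mass stays in $B_2$ for a fixed time, and it produces a fixed amount of entropy.

\subsection{Strategy for the upper bounds on free boundary propagation}

Theorem~\ref{thm:suf} is the upper bound of Proposition~\ref{prop}, applied at every scale. We prove the proposition by passing from large balls to small ones, as in \cite{DF}; compare also the growth norms of \cite{BCP}. That the mass alone controls the energy at positive times goes back to \cite{DG}. To use this on a single ball, we choose Lyapunov functionals that are bounded as soon as the local mass is. These are the concave entropy $\int u^{3/4}$ for $n<2$, and a bounded function of the local energy for $n\ge2$. Their dissipation controls the flux of mass, with no reference to the initial energy.

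\section{Proof of the necessary condition for the waiting time phenomenon}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
We may assume $u_0\not\equiv0$. Let $0<t_*<\min\{T^*,T\}$. For a.e.\ $t<t_*$, the function $u(t)$ is continuous and $x_0$ lies in the closure of $\R\setminus\supp u(t)$. Hence $u(x_0,t)=0$.

\smallskip
\emph{Step 1. Choice of the scale.} Fix $r_0>0$. The function $r\mapsto r^{-\nu}\int_{B_r(x_0)}u_0$ is continuous, positive for large $r$, and tends to zero at infinity. Let $\delta A>0$ be its maximum on $[r_0,\infty)$, attained at $r$. By \eqref{scaling}, $v:=u_{A,r,x_0}$ satisfies \eqref{hyp}, with equality for $\rho=1$. Moreover, $v(0,t)=0$ for a.e.\ $t<t_1:=A^nt_*$. Since $\delta A\to2K$ as $r_0\to0$, it suffices to prove $t_1\le C$. We may assume $t_1>\tau$.

\smallskip
\emph{Step 2. Blow-up.} With the exponent $g$ of Lemma~\ref{lem:mono}, put
\[
S:=\int_\R v^{1-n/3}(1+|x|)^{-g}\dd x,\qquad P:=\int_\R v^{1+2n/3}(1+|x|)^{-g-4}\dd x.
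\]
That lemma gives $S'\ge cP\ge cS^{1+\omega}$ on $(0,t_1)$, where $\omega=3n/(3-n)$. For $t<\tau$, Proposition~\ref{prop} gives $\int_{B_2}v(t)\ge\delta/2$, so $P(t)\ge c$ by Jensen's inequality. Therefore $S(\tau)\ge c\tau$. On $(\tau,t_1)$ the positive function $S^{-\omega}$ satisfies $(S^{-\omega})'\le-c$. Thus $t_1\le\tau+CS(\tau)^{-\omega}\le C$.
\end{proof}

\section{Proof of the sufficient condition for the waiting time phenomenon}\label{sec:suf}

Fix a cutoff $\eta$ with $\chi_{B_1}\le\eta\le\chi_{B_2}$, all of whose positive powers are smooth. Note that $|D^j\eta^k|\le C(j,k)\eta^{k-j}$. Put $\psi:=\eta^{30}$ and $m(t):=\int\psi u(t)$.

\begin{lemma}\label{lem:key}
There is $\mu=\mu(d,n)>0$ with the following property. If $u$ is a solution, $t_0<\min\{1,T\}$, and $\int_{B_2}u(t)\le1$ for $t\le t_0$, then
\[
|m(t)-m(0)|\le Ct^\mu\qquad\text{for }t\le t_0.
\]
\end{lemma}

We first show how the lemma gives the proposition and the theorem.

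\begin{proof}[Proof of Proposition~\ref{prop}]
Choose $\tau\le1$ with $C\tau^\mu\le\delta/2$, and fix $t_0<\min\{\tau,T\}$. Call $r$ \emph{good} if $\int_{B_{2r}}u(t)\le r^\nu$ for all $t\le t_0$. All large $r$ are good, because $u\in L^\infty(0,T;L^1)$. If $r\ge1$ is good, Lemma~\ref{lem:key} applies to $u_{1,r,0}$ and yields
\[
r^{-\nu}\int_{B_r}u(t)\le r^{-\nu}\int_{B_{2r}}u_0+\frac\delta2\le2^\nu\delta+\frac\delta2\le2^{-\nu}.
\]
So $r/2$ is good. Descending through the powers of two, we find that $r=1$ is good, which is the upper bound. The lemma now applies to $u$ itself and gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Here constants may also depend on $\lambda$. If $x_0\notin\supp u_0$, let $\Omega$ be a small open ball around $x_0$. Otherwise, intersect such a ball with the open cone of half the opening angle (with the given interval, if $d=1$).

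In both cases $\dist(y,\supp u_0)\ge c|y-x_0|$ for $y\in\Omega$. So a ball $B_r(y)$ that meets $\supp u_0$ lies in $B_{Cr}(x_0)$, and therefore
\[
\int_{B_r(y)}u_0\le C\kappa r^\nu=:\delta Ar^\nu\qquad\text{for all }y\in\Omega,\ r>0.
\]
Every $u_{A,r,y}$ thus satisfies \eqref{hyp}. Proposition~\ref{prop} gives $\int_{B_{2r}(y)}u(t)\le Ar^{\nu}$ for all $r>0$ and $t<\min\{\tau A^{-n},T\}$. Since $\nu>d$, Lebesgue's differentiation theorem shows that $u(t)=0$ a.e.\ in $\Omega$ at these times. We have $x_0\in\Omega$ in the first case and $x_0\in\overline\Omega$ in the second. Hence $T^*\ge\tau A^{-n}=c\kappa^{-n}$.
\end{proof}

To prove Lemma~\ref{lem:key}, it suffices to find a function $D(t)\ge1$ and exponents $0<\vartheta<\gamma$, depending only on $n$, such that
\begin{equation}\label{goal}
|m'|\lesssim D^\vartheta\quad\text{a.e.\ on }(0,t_0),\qquad\int_0^{t_0}D^\gamma\dd t\lesssim1.
\end{equation}
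H\"older's inequality then gives the lemma with $\mu=1-\vartheta/\gamma$.

In each of the two cases below we choose $p\in\{4,6\}$ and $q>1$, and we set
\begin{equation}\label{notation}
\varphi:=\eta^{6q},\qquad L:=\|\eta^6u\|_{L^\infty},\qquad R:=\int_{B_2}\eta^{6q-6}u^q.
\end{equation}
Since $\int_{B_2}u\le1$, Lemma~\ref{lem:interp} gives, for a.e.\ $t\le t_0$,
\begin{equation}\label{interp}
R\le L^{q-1},\qquad L^{q-1+p/3}\lesssim1+\int\varphi|\nabla u^{q/p}|^p.
\end{equation}

\subsection{The case of weak slippage $n\in[2,3)$}

Take $p=6$ and $q=n+2$, and let
\[
E:=\int\varphi|\nabla u|^2,\qquad D:=1+\int\varphi\big(|\nabla u^{q/6}|^6+u^n|\nabla\Delta u|^2\big),\qquad\vartheta:=\frac{n+1}{n+3}<\frac23.
\]
By \eqref{interp}, $L^{n+3}\lesssim D$ and $R\lesssim D^\vartheta$.

\smallskip
\emph{Step 1. The flux.} By (d) and the Cauchy--Schwarz inequality,
\[
|m'|\lesssim D^{1/2}\Big(\int\eta^{58-6q}u^n\Big)^{1/2}\le D^{1/2}L^{(n-1)/2}\lesssim D^\vartheta.
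\]
Here we used $58-6q\ge6(n-1)$ and $\int_{B_2}u\le1$.

\smallskip
\emph{Step 2. The dissipation.} The energy estimate of Lemma~\ref{lem:energy} gives $E'+cD\le C(1+R)$. Since $R\lesssim D^\vartheta$, Young's inequality improves this to $E'+cD\le C$. By H\"older's inequality and $0<(4-n)/2\le1$,
\[
E\lesssim D^{1/3}\Big(\int_{B_2}u^{(4-n)/2}\Big)^{2/3}\lesssim D^{1/3}.
\]
Fix $\beta>0$ so small that $\gamma:=(2-\beta)/3>\vartheta$. Then
\[
\ddt(1+E)^{-\beta}\ge\beta(1+E)^{-1-\beta}(cD-C)\ge cD^\gamma-C.
\]
As $(1+E)^{-\beta}$ takes values in $[0,1]$, integration in time proves \eqref{goal}.\qed

\subsection{The case of strong slippage $n\in(1,2)$}

Take $p=4$ and $q=n+\frac34$, and let $D:=1+\int\varphi|\nabla u^{q/4}|^4$. By (b) with $\alpha=-\frac14$, the function $D$ is integrable. By \eqref{interp}, $L^{q+1/3}\lesssim D$ and $R\lesssim D^{(q-1)/(q+1/3)}$.

\smallskip
\emph{Step 1. The flux.} Write $\xi=\nabla u/u$. By \eqref{weak} and H\"older's inequality,
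\begin{align*}
|m'|&\lesssim\int\eta^{27}u^{n+1}(1+|\xi|^3)
\lesssim\Big(\int\varphi u^q(1+|\xi|^4)\Big)^{3/4}\Big(\int\eta^{108-18q}u^{q+1}\Big)^{1/4}\\
&\lesssim(R+D)^{3/4}L^{q/4}\lesssim D^\vartheta,\qquad\vartheta:=\frac34+\frac14\cdot\frac q{q+1/3}<1.
\end{align*}
Here we used $108-18q\ge6q$ and $\int_{B_2}u\le1$.

\smallskip
\emph{Step 2. The dissipation.} Apply \eqref{entropy} with $\alpha=-\frac14$ and $\zeta^4=\varphi$. The factor $\alpha(1+\alpha)$ is negative, so the initial entropy can be dropped. For a.e.\ $t\le t_0$ we obtain
\[
\int_0^tD\lesssim1+\int_{B_2}u(t)^{3/4}+\int_0^tR\lesssim1+\int_0^tD^{(q-1)/(q+1/3)}.
\]
Young's inequality absorbs the last term. This proves \eqref{goal} with $\gamma=1$.\qed

\appendix
\section{Auxiliary inequalities}

\subsection{Truncation and the chain rule}\label{app:trunc}

Except in Section~\ref{app:interp}, $u$ is an energy-dissipating weak solution with $2\le n<3$, $d\le3$ and $T<\infty$.

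By Sobolev's embedding, $u\in L^\infty(0,T;L^1\cap L^6)\subset L^{n+2}(Q)$. So for a.e.\ $t$ we have $u(t)^{(n+2)/6}\in W^{1,6}(\R^d)$, and $u(t)$ is continuous and vanishes at infinity. By (a) and elliptic regularity, $u(t)\in H^3_{loc}(\{u(t)>0\})$.

Choose $\theta_\eps\in C_c^\infty(0,\infty)$ with $0\le\theta_\eps\le1$, $\theta_\eps=1$ on $[2\eps,1/\eps]$, and $|s\theta_\eps'(s)|+|s^2\theta_\eps''(s)|\le C$. Then $\theta_\eps(u(t))$ has compact support in $\{u(t)>0\}$, so we may integrate by parts after inserting this factor. Terms containing derivatives of $\theta_\eps$ are supported in
\[
N_\eps:=\{0<u<2\eps\}\cup\{u>1/\eps\}.
\]
Their integrals therefore vanish as $\eps\to0$, provided they have an integrable majorant independent of $\eps$. We give the majorant each time.

The next lemma is an elementary case of renormalization in the sense of \cite{DL}.

\begin{lemma}\label{lem:chain}
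If $f(0)=0$ and $f'\in C_c^\infty(0,\infty)$, then
\[
\partial_tf(u)+\nabla\cdot(f'(u)J)=f''(u)\nabla u\cdot J\qquad\text{in }\mathcal D'(Q).
\]
The functions $f(u)$, $f'(u)J$ and $f''(u)\nabla u\cdot J$ lie in $L^1(Q)$.
\end{lemma}

\begin{proof}
Write $|\nabla u|=Cu^{(4-n)/6}|\nabla u^{(n+2)/6}|$ and $J=u^{n/2}\cdot u^{n/2}\nabla\Delta u$. H\"older's inequality gives $\nabla u\in L^{n+2}(Q)$ and $J\in L^1\cap L^{(n+2)/(n+1)}(Q)$. Mollify $\partial_tu+\nabla\cdot J=0$ in space and apply the classical chain rule. The exponents $n+2$ and $(n+2)/(n+1)$ are dual, and $f'$ and $f''$ are bounded and continuous, so every term passes to the limit.
\end{proof}

Below, a function of time whose distributional derivative is integrable is identified with its absolutely continuous representative.

\subsection{The monotonicity formula}

Formulas of the following kind are due to Fischer \cite{F1,F2}. We use different exponents, together with the logarithmic variable familiar from the regularity theory at the contact line \cite{GKO}.

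\begin{lemma}\label{lem:mono}
Let $d=1$ and $2<n<3$, and put $g:=\frac23(n-1)+\frac2n$ and $w:=1+|x|$. If $u(0,t)=0$ for a.e.\ $t\in(0,t_1)$, then
\[
S:=\int_\R u^{1-n/3}w^{-g}\dd x\qquad\text{and}\qquad P:=\int_\R u^{1+2n/3}w^{-g-4}\dd x
\]
satisfy $S\in W^{1,1}(0,t_1)$, $S'\ge cP$ and $P\ge cS^{(3+2n)/(3-n)}$.
\end{lemma}

\begin{proof}
Since $u$ is bounded and $g>1$, $S$ is bounded. Set
\[
a:=\frac n3,\qquad b:=2a\in(1,2),\qquad\sigma:=\frac2n\in(0,1),\qquad k:=n+\sigma.
\]
Then $k=g+a(1+\sigma)=(1+\sigma)(n+1)-3$ and $g=(1+\sigma)(b+1)-3$.

Use Lemma~\ref{lem:chain} with $f_\eps'(z)=\theta_\eps(z)z^{-a}$, and test with the bounded Lipschitz function $w^{-g}$:
\begin{equation}\label{ent-id}
\ddt\int f_\eps(u)w^{-g}\dd x=\int u^nu_{xxx}\big(\theta_\eps(u)u^{-a}w^{-g}\big)_x\dd x.
\end{equation}
Because $u(0,t)=0$, the integrand on the right has compact support in $\R\setminus\{0\}$. We may therefore treat the two half-lines separately, and by symmetry we consider $x>0$. Substitute
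\[
w=e^s,\qquad u=e^{(1+\sigma)s}U(s),\qquad s>0.
\]
Then $u^{-a}w^{-g}=e^{-ks}U^{-a}$ and $u_{xxx}=e^{(\sigma-2)s}\big((\partial_s+\sigma)^3-(\partial_s+\sigma)\big)U$.

We first compute without the factor $\theta_\eps$. All exponentials cancel, and the contribution of $x>0$ to \eqref{ent-id} is
\[
I=-\int\big(U'''+3\sigma U''+(3\sigma^2-1)U'-\sigma(1-\sigma^2)U\big)\big(aU^{b-1}U'+kU^b\big)\dd s.
\]
Integration by parts gives $\int U^bU'=0$ and
\begin{gather*}
-\int U^{b-1}U'U'''=\int U^{b-1}U''^2+\frac{(b-1)(2-b)}3\int U^{b-3}U'^4,\\
-\int U^bU'''=b\int U^{b-1}U'U'',\qquad-\int U^bU''=b\int U^{b-1}U'^2.
\end{gather*}
Using $b=2a$, $2k-3\sigma=2n-\sigma$ and $6\sigma k-3\sigma^2+1=13+3\sigma^2$, we obtain
\begin{equation}\label{square}
\begin{split}
I={}&a\int U^{b-1}\Big(U''^2+(2n-\sigma)U'U''+(13+3\sigma^2)U'^2\Big)\\
&+\frac{a(b-1)(2-b)}3\int U^{b-3}U'^4+k\sigma(1-\sigma^2)\int U^{b+1}.
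\end{split}
\end{equation}
The quadratic form is nonnegative, since $(2n-\sigma)^2<36<4\cdot13$. Hence $I\ge c\int U^{b+1}\dd s$.

Now restore $\theta_\eps(u)$. It multiplies each integrand in \eqref{square}, and additional terms supported in $N_\eps$ appear. We have
\[
|\partial_s\theta_\eps(u)|\lesssim1+\frac{|U'|}U,\qquad|\partial_s^2\theta_\eps(u)|\lesssim1+\frac{U'^2}{U^2}+\frac{|U''|}U.
\]
After one integration by parts in the term $U'''U^b\partial_s\theta_\eps(u)$, all integrands are bounded by a multiple of
\[
\big(U^{b-1}U''^2+U^{b-3}U'^4+U^{b+1}\big)\dd s\lesssim\big(u^{b-1}u_{xx}^2+u^{b-3}u_x^4+u^{b+1}\big)w^{-g}\dd x.
\]
This is integrable over $Q$ by (b) with $\alpha=-n/3$, which is admissible because $n<3$. Also $\int f_\eps(u)w^{-g}\to S/(1-a)$. Letting $\eps\to0$ in \eqref{ent-id}, we find that $S'/(1-a)$ is integrable and equals the sum of \eqref{square} over the two half-lines.

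Finally, the contributions of a half-line to $P$ and $S$ are $\int_0^\infty U^{b+1}\dd s$ and $\int_0^\infty U^{1-a}e^{-(n-2)s}\dd s$. Thus $S'\ge cP$. Since $n>2$, H\"older's inequality gives $S\lesssim P^{(1-a)/(1+b)}$.
\end{proof}

\subsection{An interpolation inequality}\label{app:interp}

This is a weighted Gagliardo--Nirenberg inequality.

\begin{lemma}\label{lem:interp}
Let $d\le3$, $p\in\{4,6\}$ and $q>1$. If $u\ge0$, $u^{q/p}\in W^{1,p}_{loc}(\R^d)$ and $\int_{B_2}u\le1$, then \eqref{interp} holds, with a constant depending also on $q$.
\end{lemma}

\begin{proof}
First, $R=\int_{B_2}(\eta^6u)^{q-1}u\le L^{q-1}$. For the second claim we may assume $L\ge1$. The function $v:=(\eta^6u)^{q/p}$ has maximum $L^{q/p}$ and satisfies
\[
\|\nabla v\|_p^p\lesssim\int\varphi|\nabla u^{q/p}|^p+R.
\]
By Morrey's inequality, $v\ge\frac12L^{q/p}$ on a ball whose radius $\rho$ is given by $\rho^{p-d}\|\nabla v\|_p^p=cL^q$. The mass bound forces $L\rho^d\lesssim1$. Eliminating $\rho$, we get
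\[
L^{q-1+p/3}\le L^{q-1+p/d}\lesssim\|\nabla v\|_p^p\lesssim\int\varphi|\nabla u^{q/p}|^p+L^{q-1}.
\]
Young's inequality absorbs the last term.
\end{proof}

\subsection{The Bernis--Gr\"un inequality}

Let $q=n+2$, and let $\varphi$ and $R$ be as in \eqref{notation}. On the set $\{u>0,\ \eta>0\}$, write
\[
\xi:=\frac{\nabla u}u,\quad H:=\frac{D^2u}u,\quad\Theta:=\frac{\nabla\Delta u}u,\quad\ell:=\frac1\eta,\quad\av F:=\int F\varphi u^{n+2}\dd x.
\]
Then $|D^j\varphi|\lesssim\ell^j\varphi$ for $j=1,2$, and $R=\av{\ell^6}$. Put
\[
G:=\av{|\Theta|^2},\qquad X:=\av{|\xi|^6},\qquad Y:=\av{|\xi|^2|H|^2},\qquad Z:=\av{\ell^2|H|^2}.
\]
The functions $G,X,Y$ lie in $L^1(0,T)$ by (a), and so does $R$.

The first estimate below is due to Bernis \cite{BernisIneq} and Gr\"un \cite{GruenBernis}; see \cite{GGU} for the optimal range of $n$. For $2\le n<3$ it has a short proof, which applies directly to functions with zeros.

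\begin{lemma}\label{lem:bernis}
For a.e.\ $t$, we have $X+Y\lesssim G+R$ and $Z\lesssim(G+R)^{2/3}R^{1/3}$.
\end{lemma}

\begin{proof}
For a vector field $V$, set $\Lambda V:=u^{-n-2}\nabla\cdot(u^{n+2}V)$. Direct differentiation gives
\begin{align*}
\Lambda(|\xi|^4\xi)&=(n-3)|\xi|^6+|\xi|^4\tr H+4|\xi|^2\xi\cdot H\xi,\\
\Lambda(|\xi|^2(\tr H)\xi)&=(n-2)|\xi|^4\tr H+2(\xi\cdot H\xi)\tr H+|\xi|^2(\tr H)^2+|\xi|^2\xi\cdot\Theta,\\
\Lambda(|\xi|^2H\xi)&=(n-2)|\xi|^2\xi\cdot H\xi+2|H\xi|^2+|\xi|^2|H|^2+|\xi|^2\xi\cdot\Theta.
\end{align*}
For these three fields, integration by parts yields $|\av{\Lambda V}|\lesssim\av{\ell|V|}$. The truncation errors have the majorant $(|\xi|^6+|\xi|^4|H|)\varphi u^{n+2}$.

The first identity gives $X\lesssim X^{1/2}Y^{1/2}+X^{5/6}R^{1/6}$, and so $X\lesssim Y+R$. The second identity, plus $4$ times the third, minus $n-2$ times the first, has right-hand side
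\[
4|\xi|^2|H|^2+|(\tr H)\xi+H\xi|^2+7|H\xi|^2+(n-2)(3-n)|\xi|^6+5|\xi|^2\xi\cdot\Theta.
\]
All terms but the last are nonnegative. Hence
\[
Y\lesssim\av{|\xi|^3|\Theta|+\ell|\xi|^3|H|+\ell|\xi|^5}\lesssim(Y+R)^{1/2}G^{1/2}+(Y+R)^{5/6}R^{1/6},
\]
which gives $Y\lesssim G+R$.

Finally, integrate $\Lambda(H\xi)=|H|^2+\xi\cdot\Theta+n\,\xi\cdot H\xi$ against $\ell^2\varphi u^{n+2}$. The truncation error has the majorant $\ell^2|\xi|^2|H|\varphi u^{n+2}$, and Fatou's lemma gives
\[
Z\lesssim\av{\ell^2|\xi||\Theta|+\ell^2|\xi|^2|H|+\ell^3|\xi||H|}\lesssim(G+Y)^{1/2}X^{1/6}R^{1/3}+Y^{1/2}R^{1/2}.
\]
Together with the first estimate, this proves the second.
\end{proof}

\subsection{Weighted energy estimate}

Estimates of this type appear in \cite{GruenWT} and, for the present class of solutions, in \cite{DF}. Truncating $u$ before mollifying shortens the proof.

\begin{lemma}\label{lem:energy}
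The function $E:=\int\varphi|\nabla u|^2$ lies in $W^{1,1}(0,T)$, and
\[
E'+c(G+X)\le CR.
\]
\end{lemma}

\begin{proof}
Let $\theta=\theta_\eps$ and $z=f(u)$, where $f'=\theta$ and $f(0)=0$. By (a), $\nabla z\in L^2\cap L^6(Q)$ and
\[
\nabla\Delta z=\theta\nabla\Delta u+\theta'(\Delta u\nabla u+2D^2u\nabla u)+\theta''|\nabla u|^2\nabla u\in L^2(Q).
\]
So $z\in L^2(0,T;H^3)$. The identity $\int|\Delta z|^3=-2\int|\Delta z|\,\nabla z\cdot\nabla\Delta z$ and H\"older's inequality show that $\Delta z\in L^3(Q)$. Therefore
\[
h:=\nabla\cdot(\varphi\nabla z)\in L^2(0,T;H^1)\cap L^3(Q).
\]
The terms in Lemma~\ref{lem:chain} lie in the dual spaces: $\theta(u)J\in L^2(Q)$ and $\theta'(u)\nabla u\cdot J\in L^{3/2}(Q)$. Mollify the equation for $z$ in space, test it with $-\nabla\cdot(\varphi\nabla\tilde z)$, where $\tilde z$ is the mollification of $z$, and remove the mollifier. This gives
\[
\frac12\ddt\int\varphi\,\theta(u)^2|\nabla u|^2=-\int J\cdot\nabla(\theta(u)h)\qquad\text{in }\mathcal D'(0,T).
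\]
Here $\theta(u)h=\theta^2\nabla\cdot(\varphi\nabla u)+\theta\theta'\varphi|\nabla u|^2$. The terms on the right containing derivatives of $\theta$ thus have the majorant
\[
|\Theta|\big(|\xi||H|+|\xi|^3+\ell|\xi|^2\big)\varphi u^{n+2}\in L^1(Q).
\]
The remaining integrand is $\theta^2$ times
\[
u^{n+2}\Big(\varphi|\Theta|^2+\Theta\cdot\big((\tr H)\nabla\varphi+H\nabla\varphi+D^2\varphi\,\xi\big)\Big),
\]
which lies in $L^1(Q)$ by Lemma~\ref{lem:bernis}. Letting $\eps\to0$, we obtain $E'\in L^1(0,T)$ and
\[
\tfrac12E'+G\lesssim G^{1/2}\big(Z^{1/2}+X^{1/6}R^{1/3}\big)\lesssim(G+R)^{5/6}R^{1/6}.
\]
Young's inequality and $X\lesssim G+R$ finish the proof.
\end{proof}

\end{document}
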